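\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\X}{\mathsf{X}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Mor}{\M_{\mathrm{FG}}^{\mathrm{or}}}
\newcommand{\Mcl}{\M_{\mathrm{FG}}^{\heartsuit}}
\newcommand{\Mh}{\M_{\mathrm{FG}\leq\vec h}^{\mathrm{or}}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
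\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Affineness beyond bounded height\\ in complex-periodic geometry}
\author{Claude}
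\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balderrama, Davies, and Linskens proved that a spectral stack which is quasi-affine over the moduli stack of oriented formal groups is $0$-affine, provided that its height is bounded. We show that no height bound is needed when the underlying classical stack is algebraic, or merely algebraic above some height. For Deligne--Mumford stacks, we show further that $0$-affineness can be tested after base change to periodic complex bordism. For an arbitrary complex-periodic stack, the exact replacement for bounded height is that the ring of global sections be $\MU$-nilpotent. This condition cannot be read off from the underlying classical stack, even in the Landweber exact case.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
A spectral stack $\X$ is \emph{$0$-affine} if taking global sections gives an equivalence
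\[\Ga\colon\QCoh(\X)\xrightarrow{\ \simeq\ }\Mod_{\Ga(\cO_\X)}.\]
Chromatic homotopy theory supplies many $0$-affine stacks which are far from affine. Mathew--Meier \cite{MM15} proved that an even-periodic refinement of a Noetherian separated Deligne--Mumford stack is $0$-affine if the map to the moduli stack of formal groups $\Mcl$ is flat and quasi-affine. Balderrama--Davies--Linskens \cite{BDL25} placed this result in the setting of \emph{complex-periodic stacks}, the fpqc stacks on $\E_\infty$ rings which map to the moduli stack $\Mor$ of oriented formal groups. Their main theorem says that such a stack $\X$ is $0$-affine if $\X\to\Mor$ is quasi-affine and $\X$ has \emph{bounded height}.

In both papers the height bound gives access to the Hopkins--Ravenel smash product theorem. It cannot simply be erased, as $\Mor$ is not $0$-affine. It is not necessary either: by \cite[Th.B]{BDL25}, the stack $\M_A^\ori=\Spec A\times\Mor$ is $0$-affine for every $\MU$-nilpotent $\E_\infty$ ring $A$, such as $\mathrm{ko}$ or $\mathrm{tmf}$. This article determines what should take its place.

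\subsection{Main results}
Write $\X^\heartsuit$ for the classical stack underlying $\X$, and put $\X_\MP=\X\times\Spec\MP$, where $\MP$ is periodic complex bordism. For a prime $p$, the locus of height $>N$ in $\X^\heartsuit$ is the closed substack cut out by the invariant ideal $I_{p,N+1}=(p,v_1,\ldots,v_N)$.

\begin{mydef}\label{df:algebraic}
We say that $\X^\heartsuit$ is \emph{algebraic above height $N$} if it has a closed substack $\cZ$ which is an algebraic (Artin) stack and which contains the locus of height $>N$ at every prime.
\end{mydef}

\begin{theoremalph}[$0$-affineness]\label{th:A}
Let $\X$ be a complex-periodic stack such that $\X\to\Mor$ is quasi-affine. If $\X^\heartsuit$ is algebraic, or more generally algebraic above some height, then $\X$ is $0$-affine.
\end{theoremalph}

The case $\cZ=\varnothing$ is \cite[Th.A]{BDL25}. The case $\cZ=\X^\heartsuit$ allows points of every height, including $\infty$, and makes no flatness, evenness, or Noetherian assumption. It removes the Noetherian hypothesis from the theorem of Mathew--Meier, and it covers $\M_{\mathrm{ko}}^\ori$ and $\M_{\mathrm{tmf}}^\ori$, whose underlying stacks are the algebraic stacks of quadratic and cubic curves. It also shows that an $\MU$-nilpotent complete $\E_\infty$ ring of finite chromatic defect, in the sense of Carrick \cite{Car24}, is $\MU$-nilpotent (Cor.\ref{cor:defect}).

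The strongest form of the bounded height theorem \cite[Th.4.4.0.2]{BDL25} asks only that $\X\to\Mor$ be \emph{universally $0$-affine}, which implies that $\X_\MP$ is $0$-affine. For Deligne--Mumford stacks, we can drop the height bound from this form too.

\begin{theoremalph}[Deligne--Mumford stacks]\label{th:B}
Let $\X$ be a complex-periodic, $1$-localic, nonconnective spectral Deligne--Mumford stack. Suppose that $\X^\heartsuit$ is quasi-compact, with quasi-compact and separated diagonal. Then $\X$ is $0$-affine if and only if $\X_\MP$ is $0$-affine.
\end{theoremalph}

The heart of Th.\ref{th:B} is a nilpotence theorem for Tate constructions: if a finite group $G$ acts on a complex-orientable $\E_\infty$ ring $R$ and $(R\otimes\MU)^{tG}=0$, then $R^{tG}=0$ (Th.\ref{th:tate}). For a general stack, there is exactly one further obstruction.

\begin{theoremalph}[The exact criterion]\label{th:C}
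A complex-periodic stack $\X$ is $0$-affine if and only if $\X_\MP$ is $0$-affine and $\Ga(\cO_\X)$ is $\MU$-nilpotent.
\end{theoremalph}

Th.\ref{th:C} is the most formal of our results. Its ``only if'' direction is a version of the principle that descent implies descendability when the unit is compact, which appears in work of Aoki \cite[Pr.5.20]{Aok26}. It gives a converse to \cite[Th.B]{BDL25}, and identifies the rings to which the reconstruction theorem \cite[Th.C]{BDL25} applies (Cor.\ref{cor:reconstruction}).

One might hope to weaken ``bounded height'' to ``finite height at each prime'', or to turn Th.\ref{th:A} into an equivalence by refining the condition on $\X^\heartsuit$. Neither is possible.

\begin{theoremalph}[Sharpness]\label{th:D}
\leavevmode
\begin{enumerate}
\item Let $\vec h$ be a height function. The stack $\Mh$ of oriented formal groups of height $\leq\vec h(p)$ at each prime $p$ is $0$-affine if and only if $\vec h$ is bounded.
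\item There are two stacks, both affine and flat over $\Mor$, whose underlying classical stacks are isomorphic over $\Mcl$, and exactly one of which is $0$-affine.
\end{enumerate}
\end{theoremalph}

We leave one question open: whether Th.\ref{th:B} extends to all quasi-compact algebraic stacks. Besides the Deligne--Mumford case, we prove this only when $\X_\MP$ is a separated scheme (Th.\ref{th:main}).

\subsection{The idea of the proof of Theorem \ref{th:A}}
The difficulty is to show that $\Ga$ preserves colimits. The spectra $K$ for which $\Ga(K\otimes-)$ preserves colimits form a thick tensor ideal, which contains $\MU$ by quasi-affineness. We must show that it contains $\Sph$.

\paragraph{Low heights:} The smash product theorem shows that the ideal contains the localization of $\Sph$ at heights $\leq N$. What remains is supported on the algebraic stack $\cZ$.

\paragraph{Automorphism groups:} An algebraic group of strict automorphisms of a formal group is finite, even at infinite height. Hence, up to scalars, $\cZ$ has finite automorphism group schemes. These may be non-reduced and of order divisible by $p$, so $\cZ$ can have infinite cohomological dimension.

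\paragraph{High heights:} We kill this cohomology by tensoring with a finite spectrum of type $0$ whose homology is a Steinberg module $\St_q$ of $\GL_m$, for large $m$ and large $q=p^r$. The thick subcategory theorem then finishes the proof.

The last step is modelled on the Hopkins--Ravenel proof of the smash product theorem \cite[Ch.8]{Rav92}, which uses Jeff Smith's finite spectra; these are the case $q=p$. Carrick \cite{Car24} used Smith's spectra to prove Wood equivalences for certain fp spectra, and related finite chromatic defect to finiteness of automorphism groups at finite height. Letting $q$ grow is an idea from Haboush's theorem \cite{Hab75} and the work of Cline--Parshall--Scott--van der Kallen \cite{CPSK77}. It lets us treat all finite group schemes at once. The proof of Th.\ref{th:B} is different, and follows the downward induction along Ravenel's spectra $X(n)$ of Devinatz--Hopkins--Smith \cite{DHS88}.

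\subsection{Outline}
In \S\ref{sec:formal} we prove Th.\ref{th:C}, using only formal properties of complex-periodic stacks. In \S\ref{sec:classical}, which is classical algebraic geometry, we prove the vanishing theorem for Steinberg bundles. In \S\ref{sec:chromatic} we prove Ths.\ref{th:A}, \ref{th:B}, and \ref{th:D}. We use the foundations and notation of \cite{BDL25} throughout. In particular, spectral schemes are allowed to be nonconnective.

\section{Nilpotence and affineness}\label{sec:formal}
By \cite[Pr.2.2.1.4]{BDL25}, a stack $\X$ is $0$-affine if and only if $\Ga\colon\QCoh(\X)\to\Sp$ is conservative and preserves colimits. It is called \emph{$0$-semiaffine} if $\Ga$ preserves colimits. If $\X$ is complex-periodic, then $\X_\MP\to\X$ is the base change of the affine faithfully flat cover $\Spec\MP\to\Mor$, and $\QCoh(\X_\MP)$ is the category of $\MP\otimes\cO_\X$-modules in $\QCoh(\X)$; see \cite[Cor.4.1.3.1 \& Pr.2.2.2.5]{BDL25}. In this section we compare $\X$ with $\X_\MP$.

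\subsection{The ideal of a stack}
\begin{mydef}
For a stack $\X$, let $\cJ(\X)$ be the class of spectra $K$ such that the functor $\cM\mapsto\Ga(K\otimes\cM)$ on $\QCoh(\X)$ preserves direct sums, or equivalently all colimits.
\end{mydef}

The class $\cJ(\X)$ is a thick tensor ideal of $\Sp$, and $\X$ is $0$-semiaffine exactly when $\Sph\in\cJ(\X)$. Recall that a spectrum is \emph{$\MU$-nilpotent} if it lies in the thick tensor ideal generated by $\MU$, or equivalently by $\MP$.

\begin{lemma}\label{lm:ideal}
The stack $\X_\MP$ is $0$-semiaffine if and only if $\cJ(\X)$ contains $\MP$, and hence all $\MU$-nilpotent spectra.
\end{lemma}
\begin{proof}
The functor $\Ga(\MP\otimes-)$ is pullback to $\X_\MP$ followed by global sections, which gives one direction. For the other, every $\MP\otimes\cO_\X$-module $\cM$ is naturally a retract of $\MP\otimes\cM$ in $\QCoh(\X)$.
\end{proof}

\subsection{The criterion}
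Let $I$ be the fibre of $\Sph\to\MU$. A ring spectrum $A$ is $\MU$-nilpotent if and only if the composite $I^{\otimes d}\to\Sph\to A$ is null for some $d$; see \cite[\S3]{Mat16}. The following is the form of \cite[Pr.5.20]{Aok26} that we need, with a direct proof.

\begin{lemma}\label{lm:phantom}
Let $A$ be a ring spectrum such that $\lim_j A\otimes K\otimes I^{\otimes j}=0$ for every spectrum $K$. Then $A$ is $\MU$-nilpotent.
\end{lemma}
\begin{proof}
Write $g_d\colon I^{\otimes d}\to A$ for the composite above. The map $g_{2d}$ factors through $(g_d\otimes1)(1\otimes g_d)$. Phantom maps of spectra are stable under tensoring, and a composite of two of them is null \cite{CS98}. It therefore suffices to show that some $g_d$ is phantom.

Suppose not. For each $d\geq0$, choose a finite spectrum mapping to $I^{\otimes d}$ on which $g_d$ is nonzero, and let $K_d$ be its dual. Put $M_j^d=\pi_0(A\otimes K_d\otimes I^{\otimes j})$ and $M_j=\bigoplus_dM_j^d$, and write $t$ for the transition maps in $j$. Our choices give classes $x_d\in M_d^d$ with $t^dx_d\neq0$ in $M_0^d$.

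The hypothesis for $K=\bigoplus_dK_d$ says that $(y_j)\mapsto(y_j-ty_{j+1})$ is a bijection of $\prod_jM_j$. Let $(y_j)$ be the preimage of $(x_j)$. The same map is a bijection of $\prod_jM_j^d$ for each $d$. Hence the $d$th component of $y_j$ must be $t^{d-j}x_d$ for $j\leq d$ and zero for $j>d$, as this is one solution. So every component of $y_0$ is nonzero, which is impossible in a direct sum.
\end{proof}

\begin{theorem}[Th.\ref{th:C}]\label{th:criterion}
Let $\X$ be a complex-periodic stack and $A=\Ga(\cO_\X)$.
\begin{enumerate}
\item $\X$ is $0$-semiaffine if and only if $\X_\MP$ is $0$-semiaffine and $A$ is $\MU$-nilpotent.
\item If $\X$ is $0$-semiaffine, then $\X$ is $0$-affine if and only if $\X_\MP$ is $0$-affine.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\X_\MP$ is $0$-semiaffine and $A$ is $\MU$-nilpotent, then $A\in\cJ(\X)$ by Lm.\ref{lm:ideal}. Every $\cM\in\QCoh(\X)$ is naturally a retract of $A\otimes\cM$, so $\Sph\in\cJ(\X)$.

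Conversely, suppose that $\X$ is $0$-semiaffine. Then so is $\X_\MP$ by Lm.\ref{lm:ideal}, and $\Ga(K\otimes\cO_\X)\simeq K\otimes A$ for every spectrum $K$. Write $\X=\colim_\alpha\Spec R_\alpha$. Each $R_\alpha$ is complex-orientable, so $I\otimes R_\alpha\to R_\alpha$ is null. Therefore
\[\lim_jA\otimes K\otimes I^{\otimes j}\simeq\lim_j\Ga(K\otimes I^{\otimes j}\otimes\cO_\X)\simeq\lim_\alpha\lim_jR_\alpha\otimes K\otimes I^{\otimes j}=0,\]
and Lm.\ref{lm:phantom} applies.

(2) Pushforward along $\X_\MP\to\X$ is conservative, which gives one direction. Suppose that $\X_\MP$ is $0$-affine and $\Ga(\cM)=0$. Then $\Ga(\MP\otimes\cM)\simeq\MP\otimes\Ga(\cM)=0$, so $\cM$ vanishes on the cover $\X_\MP$, and $\cM=0$.
\end{proof}

\begin{cor}\label{cor:reconstruction}
For an $\E_\infty$ ring $A$, the stack $\M_A^\ori$ is $0$-affine if and only if the $\MU$-nilpotent completion of $A$ is $\MU$-nilpotent. Taking global sections is an anti-equivalence from $0$-affine stacks which are affine over $\Mor$ to $\MU$-nilpotent $\E_\infty$ rings.
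\end{cor}
\begin{proof}
The stack $(\M_A^\ori)_\MP=\Spec(A\otimes\MP)$ is affine, and the global sections of $\M_A^\ori$ are the $\MU$-nilpotent completion of $A$ \cite[Pr.4.5.1.3]{BDL25}. So the first claim follows from Th.\ref{th:criterion}. That theorem also shows that the adjunction between $\Ga$ and $\M^\ori_{(-)}$ of \cite[Cor.4.5.1.7]{BDL25} restricts to the two stated categories. On these, its unit and counit are equivalences by \cite[Ths.B \& C]{BDL25}.
\end{proof}

\section{Steinberg bundles on algebraic stacks}\label{sec:classical}
All stacks in this section are classical. Our goal is Th.\ref{th:vanishing}, which bounds the cohomology of an algebraic stack of formal groups after twisting by a suitable vector bundle.

\subsection{Steinberg modules}
Fix a prime $p$ and an integer $m\geq2$, and let $V$ be the standard representation of $\GL_m$ over $\Z_{(p)}$. Write $\Delta(\mu)$ and $\nabla(\mu)$ for the Weyl module and the dual Weyl module of a dominant weight $\mu$. For $q=p^r$ with $r\geq1$, put
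\[\lambda=(q-1)\cdot(m-1,m-2,\ldots,1,0),\qquad\ell=(q-1)\tbinom m2.\]
Modulo $p$, both $\Delta(\lambda)$ and $\nabla(\lambda)$ are the irreducible Steinberg module \cite[II.3.18--19]{Jan03}. The canonical map $\Delta(\lambda)\to\nabla(\lambda)$ is thus an isomorphism over $\Z_{(p)}$, and we call this module $\St_q$. The following facts are well known; we recall the arguments.

\begin{lemma}\label{lm:steinberg}
\leavevmode
\begin{enumerate}
\item Some element $a\in\Z_{(p)}[\Sigma_\ell]$ acts on $V^{\otimes\ell}$ as an idempotent with image $\St_q$.
\item Let $M$ be a rational representation of $\GL_m$ over $\F_p$, of any dimension. Each class $\xi\in H^1(\GL_m,M)$ maps to zero in $H^1(\GL_m,\End(\St_q)\otimes M)$ for all large $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Index the factors of $V^{\otimes\ell}$ by the boxes of the Young diagram of $\lambda$, so that the basis tensors are the fillings of the diagram by $1,\ldots,m$. Let $t$ be the filling with $i$ throughout row $i$. Let $u$ be the alternating sum of its translates under the column-preserving permutations, and let $u'$ be obtained from $u$ by reversing every row. Both $u$ and $u'$ have weight $\lambda$ and are fixed by the upper unitriangular group.

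For the form in which the basis tensors are orthonormal, a matrix is adjoint to its transpose. Hence $u$ and $\langle u',-\rangle$ define maps $\Delta(\lambda)\to V^{\otimes\ell}\to\nabla(\lambda)$, whose composite is $\langle u',u\rangle$ times the canonical map. As the rows have distinct lengths, $t$ is the only filling occurring in both $u$ and $u'$, so $\langle u',u\rangle=1$; see the proof of \cite[Lm.10.4]{Jam78}. Thus $\St_q$ is a summand of $V^{\otimes\ell}$. Finally, the map $\Z_{(p)}[\Sigma_\ell]\to\End_{\GL_m}(V^{\otimes\ell})$ is surjective \cite[Th.4.1]{DCP76}.

(2) Cohomology commutes with filtered colimits, so we may assume that $M$ is finite-dimensional. Take $q$ so large that $\lambda+\mu$ is dominant for every weight $\mu$ of $M$. By the tensor identity and Kempf's vanishing theorem \cite[II.4.5]{Jan03}, the module $\nabla(\lambda)\otimes M$ has a finite filtration with quotients $\nabla(\lambda+\mu)$. As $\Ext^1(\Delta(\lambda),\nabla(\nu))=0$ for all dominant $\nu$ \cite[II.4.13]{Jan03}, we obtain
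\[H^1(\GL_m,\End(\St_q)\otimes M)=\Ext^1(\Delta(\lambda),\nabla(\lambda)\otimes M)=0.\qedhere\]
\end{proof}

For a vector bundle $\cV$ of rank $m$, let $\St_q(\cV)$ be the associated bundle, defined after localizing at $p$. It is the image of $a$ on $\cV^{\otimes\ell}_{(p)}$.

\subsection{Stacks with finite automorphism groups}
We use the following d\'evissage of Hall--Rydh.

\begin{theorem}[{\cite[Th.4.1, Pr.3.3 \& proof of Lm.3.4]{HR18}}]\label{th:devissage}
Let $\cY$ be a quasi-compact algebraic stack with quasi-finite and separated diagonal. Then there exist
\begin{enumerate}
\item a representable, separated, \'etale morphism $W\to\cY$ of finite presentation;
\item an affine scheme $T$ and a finite locally free surjection $v\colon T\to W$, which can be taken \'etale if $\cY$ is Deligne--Mumford;
\item quasi-compact opens $\varnothing=U_0\subseteq\cdots\subseteq U_r=\cY$, and quasi-compact opens $W_i\subseteq W$ lying over $U_i$, such that $W_i\to U_i$ is an isomorphism over the reduced complement of $U_{i-1}$.
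\end{enumerate}
\end{theorem}

Put $W_i'=W_i\times_{U_i}U_{i-1}$, which is again a quasi-compact open of $W$. Derived global sections of a quasi-coherent sheaf satisfy the Mayer--Vietoris property
\begin{equation}\label{eq:MV}
\Ga(U_i,-)\simeq\Ga(U_{i-1},-)\times_{\Ga(W_i',-)}\Ga(W_i,-).
\end{equation}
Indeed, the corresponding square of pushforwards to $U_i$ can be checked to be Cartesian on an affine smooth cover, where this is Nisnevich excision.

\begin{mydef}
Let $\cV$ be a vector bundle of rank $m\geq2$ on a stack $\cY$. We say that $\cV$ \emph{bounds cohomology} if there are an integer $d$, a finite set of primes $P$, and a power $q_p$ of each $p\in P$ with the following property. Put $\cE_p=\St_{q_p}(\cV)$ for $p\in P$ and $\cE_p=\cO_\cY$ for $p\notin P$. Then
\[H^s(\cY,\cE_p\otimes\cF)=0\]
for all $s>d$, all primes $p$, and all quasi-coherent sheaves $\cF$ with $p\cF=0$.
\end{mydef}

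\begin{prop}\label{pr:bounds}
Let $\cY$ be as in Th.\ref{th:devissage}, and let $\cV$ be a vector bundle of rank $m\geq2$ whose frame bundle is an algebraic space. Then $\cV$ bounds cohomology.
\end{prop}
\begin{proof}
Let $P$ be the set of primes dividing the degree of $v\colon T\to W$ at some point. On $W_p=W\otimes\F_p$, consider the exact sequence of vector bundles
\begin{equation}\label{eq:extension}
0\to\cO\to v_*\cO\to\cQ\to0.
\end{equation}
We claim that it splits after tensoring with $\cE_p$, for a suitable choice of $q_p$. For $p\notin P$, the trace gives a splitting.

Let $p\in P$. The frame bundle $Y$ of $\cV$ over $W_p$ is an algebraic space, as $W\to\cY$ is representable. Its finite locally free cover $Y\times_WT$ is a $\GL_m$-torsor over $T\otimes\F_p$, hence affine. So $Y$ is the quotient of an affine scheme by a finite locally free equivalence relation, and is itself affine. As $W_p=[Y/\GL_m]$, the class of (\ref{eq:extension}) is an element
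\[\xi\in H^1(W_p,\cQ^\vee)=H^1(\GL_m,M),\qquad M=H^0(Y,\cQ^\vee).\]
The tensor product of (\ref{eq:extension}) with $\St_q(\cV)$ is classified by the image of $\xi$ in $H^1(\GL_m,\End(\St_q)\otimes M)$. This vanishes for large $q$ by Lm.\ref{lm:steinberg}(2), proving the claim.

Now let $p\cF=0$. Over any quasi-compact open $W'\subseteq W$, the claim shows that $\cE_p\otimes\cF$ is a summand of $v_*v^*(\cE_p\otimes\cF)$. Hence $H^s(W',\cE_p\otimes\cF)=0$ for $s\geq c$ if the separated scheme $v^{-1}(W')$ is covered by $c$ affine opens. Choose a $c$ which works for all the $W_i$ and $W_i'$; it does not depend on $p$. Induction on $i$ using (\ref{eq:MV}) gives $H^s(U_i,\cE_p\otimes\cF)=0$ for $s>c$.
\end{proof}

\subsection{Algebraic stacks of formal groups}
Let $J$ be the augmentation ideal of the universal formal group, and put $\cV_m=J/J^{m+1}$. This is a vector bundle of rank $m$ on $\Mcl$, and $\cV_1=\omega$.

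\begin{theorem}\label{th:vanishing}
Let $\cZ$ be a quasi-compact algebraic stack with affine diagonal, equipped with a representable morphism to $\Mcl$. Then $\cV_m$ bounds cohomology on $\cZ$ for all large $m$.
\end{theorem}
\begin{proof}
The inertia of $\cZ$ is affine and of finite type over $\cZ$. The kernels of its actions on the $\cV_m$ form a decreasing sequence of closed subgroups. Their intersection is the identity section, by representability. The ideal of the identity section is of finite type and $\cZ$ is quasi-compact, so the kernel is trivial for large $m$. For such $m$, the frame bundle of $\cV_m$ is an algebraic space.

Let $\cY\to\cZ$ be the $\G_m$-torsor of trivializations of $\omega$. This map is affine, and $\cO_\cZ$ is a summand of the pushforward of $\cO_\cY$. It therefore suffices to show that $\cV_m$ bounds cohomology on $\cY$. The diagonal of $\cY$ is affine and of finite type, so by Pr.\ref{pr:bounds} we need only check that the automorphism group $H$ of a geometric point of $\cY$ is finite.

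The group $H$ is an algebraic group of strict automorphisms of a formal group $\widehat\G$ over an algebraically closed field $k$. In characteristic zero, it is trivial. Suppose that $k$ has characteristic $p$. As $H$ acts faithfully on $\cV_m$ by unitriangular matrices, it is unipotent. If it were infinite, then it would contain $\G_a$, and the ring $\End(\widehat\G)$ would contain infinitely many commuting solutions of $x^p=1$. But a composite of nonzero power series over $k$ is nonzero, so these solutions would lie in a commutative domain, a contradiction.
\end{proof}

\section{Complex-periodic stacks of unbounded height}\label{sec:chromatic}
We return to spectral stacks. By Th.\ref{th:criterion}, both Ths.\ref{th:A} and \ref{th:B} come down to showing that $\MP\in\cJ(\X)$ implies $\Sph\in\cJ(\X)$.

\subsection{Stacks which are algebraic above some height}
Quasi-affine spectral schemes are $0$-affine \cite[Th.3.3.2.1]{BDL25}, so Th.\ref{th:A} is a special case of the following. The extra generality is real, as a separated scheme can be $0$-affine without being quasi-affine; see \cite{IO25}.

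\begin{theorem}\label{th:main}
Let $\X$ be a complex-periodic stack such that $\X_\MP$ is a quasi-compact separated spectral scheme. If $\X^\heartsuit$ is algebraic above some height, then $\X$ is $0$-semiaffine. Hence $\Ga(\cO_\X)$ is $\MU$-nilpotent, and $\X$ is $0$-affine if and only if $\X_\MP$ is.
\end{theorem}

We first describe $\X^\heartsuit$. Let $\Spec R$ be the disjoint union of a finite affine open cover of $\X_\MP$. For any $\Spec B\to\X$, the pullback of $\X_\MP$ is $\Spec(B\otimes\MP)$. This is faithfully flat over $B$, and it is affine over $\X_\MP$ by separatedness. Thus $\Spec R\to\X$ is affine and faithfully flat.

Write $\Spec R^\bullet$ for its \v{C}ech nerve. Then $\X^\heartsuit$ is presented by the flat Hopf algebroid $(\pi_0R^0,\pi_0R^1)$, so it is quasi-compact with affine diagonal. By \cite[Lm.4.2.1.3]{BDL25}, its pullback along $\Spec\pi_0\MP\to\Mcl$ is presented by $\pi_0(R^\bullet\otimes\MP)$, and so is the underlying scheme of $\X_\MP$. In particular, $\X^\heartsuit\to\Mcl$ is representable.

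Each $\cM\in\QCoh(\X)$ has quasi-coherent homotopy sheaves $\pi_t\cM$ on $\X^\heartsuit$, and the equivalence $\Ga(\cM)\simeq\Tot\cM(R^\bullet)$ gives a conditionally convergent spectral sequence
\[E_2^{s,t}=H^s(\X^\heartsuit,\pi_t\cM)\Longrightarrow\pi_{t-s}\Ga(\cM).\]
The cohomology here is computed by the \v{C}ech complex, so it commutes with filtered colimits of sheaves.

\begin{lemma}\label{lm:dss}
Let $K$ be a spectrum and $d$ an integer. If $H^s(\X^\heartsuit,\pi_t(K\otimes\cM))=0$ for all $s>d$, all $t$, and all $\cM\in\QCoh(\X)$, then $K\in\cJ(\X)$.
\end{lemma}
\begin{proof}
The spectral sequence for $K\otimes\cM$ converges strongly, with a filtration of length at most $d+1$, and its $E_2$-page commutes with direct sums in $\cM$.
\end{proof}

Next, we realize the Steinberg bundles by finite spectra.

\begin{lemma}\label{lm:realize}
For each $m\geq2$ and $q=p^r$, there is a finite $p$-local spectrum $F$ of type $0$ with
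\[\pi_t(F\otimes\cM)\cong\St_q(\cV_m)\otimes\pi_t\cM\]
for all $p$-local $\cM\in\QCoh(\X)$.
\end{lemma}
\begin{proof}
Let $D$ be the dual of $\Sigma^\infty\CP^m$. For a complex-periodic ring $B$, the $B$-module $B\otimes D$ is projective, and $\pi_0(B\otimes D)=\widetilde B^0(\CP^m)$ is the bundle $\cV_m$ of the Quillen formal group. Hence $\pi_t(D^{\otimes\ell}\otimes\cM)\cong\cV_m^{\otimes\ell}\otimes\pi_t\cM$. This isomorphism is $\Sigma_\ell$-equivariant, with no signs, as $D$ has even cells.

Let $F$ be the telescope of the self-map of $D^{\otimes\ell}_{(p)}$ given by the element $a$ of Lm.\ref{lm:steinberg}(1). Then $F\otimes\cM$ has the stated homotopy sheaves. Moreover, $F$ is bounded below, and its total integral homology is $\St_q$, a nonzero finite free $\Z_{(p)}$-module. So $F$ is a finite $p$-local spectrum of type $0$.
\end{proof}

\begin{proof}[Proof of Th.\ref{th:main}]
Global sections on $\X_\MP$ are a finite limit of sections on affine opens, so $\cJ(\X)$ contains all $\MU$-nilpotent spectra by Lm.\ref{lm:ideal}. Choose $N\geq1$ and $\cZ$ as in Df.\ref{df:algebraic}.

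Let $E=\prod_pE_{p,N}$ be a product of Lubin--Tate theories of height $N$, one for each prime. By the integral form of the smash product theorem, $L_E\Sph$ lies in the thick tensor ideal generated by $E$; see \cite[Th.4.3.2.6]{BDL25} and \cite[Lm.A.4.6]{Bal24}. It is therefore $\MU$-nilpotent, and lies in $\cJ(\X)$. It remains to show that the fibre $C$ of $\Sph\to L_E\Sph$ lies in $\cJ(\X)$.

The spectrum $C$ is $E$-acyclic. In particular, it is rationally trivial, so $C\simeq\bigoplus_pC_{(p)}$. It is also $E_{p,N}$-acyclic for every $p$, so $v_i^{-1}\MP_{(p)}\otimes C=0$ for $0\leq i\leq N$ by \cite[Th.2.1]{Rav84}, where $v_0=p$. As $R$ is an $\MP$-algebra, it follows that for any $\cM\in\QCoh(\X)$, the sheaf $\pi_t(C_{(p)}\otimes\cM)$ is the union of its subsheaves annihilated by the powers of the finitely generated ideal $I_{p,N+1}$. The successive quotients of these subsheaves are annihilated by $I_{p,N+1}$. They are therefore pushforwards of sheaves on $\cZ$ which are killed by $p$.

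By Th.\ref{th:vanishing}, some $\cV_m$ bounds cohomology on $\cZ$, say with data $d$, $P$, and $\cE_p$. Passing to extensions and filtered colimits, we find that
\begin{equation}\label{eq:bound}
H^s\bigl(\X^\heartsuit,\cE_p\otimes\pi_t(C_{(p)}\otimes\cM)\bigr)=0\qquad\text{for all $s>d$ and all $p$, $t$, and $\cM$.}
\end{equation}
For $p\notin P$ we have $\cE_p=\cO$, and $d$ is independent of $p$. Hence $\bigoplus_{p\notin P}C_{(p)}\in\cJ(\X)$ by Lm.\ref{lm:dss}. For $p\in P$, let $F$ realize $\cE_p$ as in Lm.\ref{lm:realize}. Then (\ref{eq:bound}) and Lm.\ref{lm:dss} give $F\otimes C_{(p)}\in\cJ(\X)$. By the thick subcategory theorem \cite[Th.7]{HS98}, the thick subcategory generated by $F$ contains $\Sph_{(p)}$, so $C_{(p)}\in\cJ(\X)$. As $P$ is finite, $C\in\cJ(\X)$.

The remaining assertions follow from Th.\ref{th:criterion}.
\end{proof}

\subsection{Examples}
\begin{example}[Formal groups with unordered coordinates]
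The ring $\pi_0\MP^{\otimes k}$ classifies formal groups with $k$ coordinates. Let $\mathsf U\subseteq\Spec\MP^{\otimes k}$ be the quasi-compact open on which these coordinates have pairwise distinct images in each fibre of $\cV_n$, and put $\X=\mathsf U/\Sigma_k$. One further coordinate rigidifies the formal group, so $\Sigma_k$ acts freely on $\mathsf U_\MP$. Hence $\X^\heartsuit\to\Mcl$ is flat and quasi-affine, and $\X\to\Mor$ is quasi-affine by \cite[Cor.4.2.1.2]{BDL25}. By Th.\ref{th:A}, the stack $\X$ is $0$-affine.

This stack has points of every height, including $\infty$, and it need not be tame. For $k=2$, a formal group of height $h$ in characteristic $2$ with $2^h\leq n$, equipped with the coordinates $x$ and $[-1](x)$, has an automorphism of order $2$.
\end{example}

Let $X(n)$ be Ravenel's Thom spectrum of $\Omega SU(n)\to BU$. These are $\E_2$ rings, with $X(1)=\Sph$ and $\colim_nX(n)=\MU$. For a complex-oriented ring $R$, we have $R_*X(n)=R_*[b_1,\ldots,b_{n-1}]$ with $|b_i|=2i$; see \cite{DHS88}. Following \cite{Car24}, a ring $A$ has \emph{finite chromatic defect} if $A\otimes X(n)$ is complex-orientable for some $n$.

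\begin{cor}\label{cor:defect}
If an $\E_\infty$ ring $A$ has finite chromatic defect, then $\M_A^\ori$ is $0$-affine. If $A$ is also $\MU$-nilpotent complete, for example connective, then $A$ is $\MU$-nilpotent.
\end{cor}
\begin{proof}
The stack $\M_A^\heartsuit$ is the affine stack over $\Mcl$ associated with the comodule algebra $\MP_0A$. The stack associated with $\MP_0X(n)$ parametrizes splittings of $\cV_n\to\omega$, so it is smooth and surjective over $\Mcl$; see \cite{Hop14} or \cite[\S5]{Car24}. Its pullback to $\M_A^\heartsuit$ is the stack associated with $\MP_0B$, where $B=A\otimes X(n)$. If $B$ is complex-orientable, then $\MU_*B$ is an extended comodule algebra, and this stack is $[\Spec(\pi_{2*}B)/\G_m]$. Thus $\M_A^\heartsuit$ has a smooth cover by an algebraic stack, and so is algebraic. Now apply Th.\ref{th:A} and Cor.\ref{cor:reconstruction}.
\end{proof}

Carrick asks whether finite chromatic defect implies that a spectrum is of Wood-type \cite[\S1.2]{Car24}. That property implies $\MU$-nilpotence. Cor.\ref{cor:defect} proves this consequence for complete $\E_\infty$ rings, but does not answer the question itself.

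\subsection{Deligne--Mumford stacks}
The local case of Th.\ref{th:B} is the following.

\begin{theorem}\label{th:tate}
Let a finite group $G$ act on a complex-orientable $\E_\infty$ ring $R$, and trivially on $\MU$. If $(R\otimes\MU)^{tG}=0$, then $R^{tG}=0$.
\end{theorem}

The proof needs two lemmas. Put $\W=\Spec R/G$, so that $\QCoh(\W)$ is the category of $R$-modules in spectra with $G$-action and $\Ga=(-)^{hG}$. Fix a model of $EG$ with finite skeleta $EG^{(k)}$. The first lemma is standard; compare \cite[\S4]{MNN17}.

\begin{lemma}\label{lm:tate}
Let $K$ be an $\E_2$ ring and $B=R\otimes K$. The following are equivalent:
\begin{enumerate}
\item $K\in\cJ(\W)$;
\item $B^{tG}=0$;
\item $B$ is a retract of $EG^{(k)}_+\otimes B$ in $\QCoh(\W)$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B\simeq\colim_kEG^{(k)}_+\otimes B$, and the norm map is an equivalence for each term. So (2) says that $B^{hG}\simeq\colim_k(EG^{(k)}_+\otimes B)^{hG}$, which follows from (1). Given (2), lift $1\in\pi_0B^{hG}$ to some term of this colimit. The lift defines a $B$-linear equivariant section of $EG^{(k)}_+\otimes B\to B$, giving (3). Finally, (3) implies (1) by induction on the cells of $EG^{(k)}$, since $(G_+\otimes K\otimes\cM)^{hG}\simeq K\otimes\cM$.
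\end{proof}

The homology of $X(n+1)$ is free over that of $X(n)$ on the powers of $b_n$. So $X(n+1)$ has a cell structure as an $X(n)$-module with one cell in each dimension $2nj$, for $j\geq0$. Let $F_k$ be its $2nk$-skeleton, so that $F_0=X(n)$. The cells give a basis of $\MU_*X(n+1)$ over $\MU_*X(n)$. For degree reasons, its $j$th element is a polynomial of degree $j$ in $b_n$ with leading coefficient $\pm1$. Choosing a complex orientation of $R$, we see that $R_*F_k\subseteq R_*X(n)[b_n]$ consists of the polynomials of degree at most $k$.

\begin{lemma}\label{lm:skeleta}
The spectrum $X(n)$ lies in the thick subcategory generated by $F_k$.
\end{lemma}
\begin{proof}
We work in the monoidal category of left $X(n)$-modules, and write $\otimes$ for its tensor product. The fibre $Q$ of $X(n)\to F_k$ has finitely many cells, all odd-dimensional, and so does its dual $Q^\vee$. The map $Q\to X(n)$ corresponds to a class $x\in\pi_0Q^\vee$. As $\MU_0Q^\vee=0$, the nilpotence theorem \cite[Th.1]{DHS88} shows that $x$ is nilpotent in the ring spectrum $\bigoplus_i(Q^\vee)^{\otimes i}$. That is, $Q^{\otimes i}\to X(n)$ is null for some $i$, and $X(n)$ is a retract of its cofibre. This cofibre has a finite filtration with quotients $Q^{\otimes j}\otimes F_k$, each of which is a finite extension of shifts of $F_k$.
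\end{proof}

\begin{proof}[Proof of Th.\ref{th:tate}]
We first show that $(R\otimes X(n))^{tG}=0$ for large $n$. By hypothesis, $1\in\pi_0(R\otimes\MU)^{hG}$ is the norm of a class in
\[\pi_0(R\otimes\MU)_{hG}=\colim_n\pi_0(R\otimes X(n))_{hG}.\]
Hence, for large $n$, there is a norm $y\in\pi_0(R\otimes X(n))^{hG}$ whose image in $\pi_0(R\otimes X(n))$ is $1$. Multiplication by $y$ is an equivariant equivalence, so $y$ is a unit. It maps to zero in the Tate construction, which therefore vanishes.

As $X(1)=\Sph$, by Lm.\ref{lm:tate} it now suffices to show that $X(n+1)\in\cJ(\W)$ implies $X(n)\in\cJ(\W)$. Put $B=R\otimes X(n+1)$, so that $\pi_*B=R_*X(n)[b_n]$. The group $G$ preserves $R_*F_0\subseteq R_*F_1$. It also fixes the image of $b_n$ in $R_*(F_1/F_0)\cong R_{*-2n}X(n)$, as this image is $\pm1$. So $gb_n-b_n\in R_*X(n)$ for all $g\in G$, and
\[f_0=\prod_{g\in G}gb_n\in(\pi_*B)^G\]
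is a monic polynomial in $b_n$.

We claim that a power of $f_0$ lifts to $\pi_*B^{hG}$; the argument is the one behind the $\mathcal N$-isomorphism theorem of \cite{MNN19}. The $\Tot$ tower computing homotopy fixed points is pro-constant for $G_+\otimes B$, and hence for $B$ by Lm.\ref{lm:tate}(3). So there is an $r$ such that every class in $E_r^{0,*}$ of the homotopy fixed point spectral sequence lifts to $\pi_*B^{hG}$. This spectral sequence is multiplicative and graded-commutative, and $|G|$ annihilates it in positive filtration. By the Leibniz rule, if an even class $x\in E_2^{0,*}$ survives to $E_j$, then $x^{|G|}$ survives to $E_{j+1}$. This proves the claim.

Let $f\in\pi_{2nk}B^{hG}$ be such a lift, monic of degree $k\geq1$ in $b_n$. Multiplication by the powers of $f$ defines a map
\[\bigoplus_{j\geq0}\Sigma^{2nkj}R\otimes F_{k-1}\longrightarrow B\]
in $\QCoh(\W)$. It is an isomorphism on homotopy groups, by division with remainder. Thus $R\otimes F_{k-1}$ is a retract of $B$, and $F_{k-1}\in\cJ(\W)$. By Lm.\ref{lm:skeleta}, we conclude that $X(n)\in\cJ(\W)$.
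\end{proof}

\begin{proof}[Proof of Th.\ref{th:B}]
By Th.\ref{th:criterion}, it suffices to show that $\MU\in\cJ(\X)$ implies $\Sph\in\cJ(\X)$. The category $\QCoh(\X)$ agrees with the one defined using the \'etale site of $\X$ \cite[Ex.3.2.2.3]{BDL25}, and this is the \'etale site of $\X^\heartsuit$. We may therefore apply Th.\ref{th:devissage} to $\X^\heartsuit$ and lift the result to spectral stacks $\mathsf T\to\W\to\X$, with $\mathsf T$ affine and $\mathsf T\to\W$ finite \'etale and surjective.

Pushforward along a quasi-compact separated morphism representable by schemes preserves colimits, since locally it is a finite limit of affine pushforwards. Hence $\cJ(\X)\subseteq\cJ(\W)\subseteq\cJ(\W')$ for every quasi-compact open $\W'\subseteq\W$. In particular, $\MU\in\cJ(\W)$.

Replacing $\mathsf T$ by a disjoint union of copies of its open and closed pieces, we may assume that $\mathsf T\to\W$ has constant degree $e$. The associated $\Sigma_e$-torsor is finite \'etale over $\mathsf T$, so is affine. Thus $\W\simeq\Spec R/\Sigma_e$ for a complex-periodic ring $R$. By Th.\ref{th:tate} and Lm.\ref{lm:tate}, we have $\Sph\in\cJ(\W)$. So every quasi-compact open of $\W$ is $0$-semiaffine. The Mayer--Vietoris property (\ref{eq:MV}) also holds for $\QCoh(\X)$, again by Nisnevich excision. By induction on $i$, each $U_i$ is $0$-semiaffine, and hence so is $\X$.
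\end{proof}

\subsection{Sharpness}
Barthel--Schlank--Stapleton--Weinstein \cite[Th.A]{BSSW24} proved that, at every prime and every height $h\geq1$, the ring $\Q\otimes\pi_*L_{K(h)}\Sph$ is an exterior $\Q_p$-algebra on $h$ generators of odd degree. This gives a lower bound for exponents of nilpotence which is uniform in $p$.

\begin{lemma}\label{lm:exponent}
Let $A$ be a ring spectrum with a ring map to $L_{K(h)}\Sph$ at some prime, where $h\geq1$. If $I^{\otimes d}\to A$ is null, then $d>h$.
\end{lemma}
\begin{proof}
Choose classes $z_1,\ldots,z_h\in\pi_*L_{K(h)}\Sph$ of odd degree with nonzero product. As $\pi_*L_{K(h)}\MU$ is concentrated in even degrees, each $z_i$ lifts to $L_{K(h)}I$. If $d\leq h$, then the nonzero class $z_1\cdots z_d$ factors through the map $L_{K(h)}(I^{\otimes d})\to L_{K(h)}\Sph$. But this map is null by hypothesis.
\end{proof}

\begin{proof}[Proof of Th.\ref{th:D}]
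(1) The bounded case is \cite[Th.4.3.2.6]{BDL25}. Suppose that $\Mh$ is $0$-affine, with global sections $A$. By Th.\ref{th:criterion}, the map $I^{\otimes d}\to A$ is null for some $d\geq1$. Let $p$ be a prime and $h$ an integer with $1\leq h\leq\vec h(p)$. The cosimplicial ring $L_{K(h)}(E_{p,h}^{\otimes(\bullet+1)})$ consists of complex-periodic rings of height $\leq\vec h$, and its totalization is $L_{K(h)}\Sph$ \cite{DH04}. As $\Mh$ is a subobject of the terminal stack, the spectra of these rings map to it compatibly. We obtain a ring map $A\to L_{K(h)}\Sph$, so $h<d$ by Lm.\ref{lm:exponent}. Hence $\vec h$ is bounded.

(2) Let $T_s=\Tot_s(\MU^{\otimes(\bullet+1)})$. This $\E_\infty$ ring is the cofibre of $I^{\otimes(s+1)}\to\Sph$ \cite[Pr.2.14]{MNN17}. Put
\[A=T_2,\qquad A'=\Sph\oplus\Sigma I^{\otimes3},\]
where the latter is the trivial square-zero extension. The spectrum $I$ has cells only in positive odd dimensions, so $A$ and $A'$ are connective with even cells. Thus $\MP\otimes A$ and $\MP\otimes A'$ are flat over $\MP$, and $\M_A^\ori$ and $\M_{A'}^\ori$ are affine and flat over $\Mor$.

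Write $L=\pi_0\MP$. The map $I\to\Sph$ is zero on $\MP$-homology, so there are short exact sequences of comodules
\[0\to\MP_*\to\MP_*T_s\to\MP_*(\Sigma I^{\otimes(s+1)})\to0.\]
For $s=1$, the last term is concentrated in odd degrees, so $\MP_0T_1=L$. Hence $T_2\to T_1$ induces a retraction of comodule algebras $\MP_0A\to L$, whose kernel is isomorphic to $\MP_0(\Sigma I^{\otimes3})$. This kernel lies in filtration $2$ for the multiplicative $\Tot$ filtration on $\MP_*T_2$, which vanishes in filtration $3$. So it squares to zero. Therefore $\MP_0A\cong\MP_0A'$ as comodule algebras, and $\M_A^\heartsuit\cong\M_{A'}^\heartsuit$ over $\Mcl$.

The ring $A$ is a finite limit of $\MU$-modules, so it is $\MU$-nilpotent, and $\M_A^\ori$ is $0$-affine. The ring $A'$ is connective, hence $\MU$-nilpotent complete \cite{Bou79}. It maps to $\Sph$, and so to every $L_{K(h)}\Sph$. By Lm.\ref{lm:exponent} it is not $\MU$-nilpotent, and by Cor.\ref{cor:reconstruction} the stack $\M_{A'}^\ori$ is not $0$-affine.
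\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BSSW24}\small

\bibitem[Aok26]{Aok26} K.~Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

\bibitem[Bal24]{Bal24} W.~Balderrama, \emph{Total power operations in spectral sequences}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[BDL25]{BDL25} W.~Balderrama, J.~M.~Davies, and S.~Linskens, \emph{Affineness and reconstruction in complex-periodic geometry}, arXiv preprint, 2025. Numbering refers to the version dated November 27, 2025.

\bibitem[BSSW24]{BSSW24} T.~Barthel, T.~M.~Schlank, N.~Stapleton, and J.~Weinstein, \emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.

\bibitem[Bou79]{Bou79} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).

\bibitem[Car24]{Car24} C.~Carrick, \emph{Chromatic defect, Wood's theorem, and higher real $K$-theories}, arXiv:2402.17519.

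\bibitem[CS98]{CS98} J.~D.~Christensen and N.~P.~Strickland, \emph{Phantom maps and homology theories}, Topology 37 (1998).

\bibitem[CPSK77]{CPSK77} E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977).

\bibitem[DCP76]{DCP76} C.~De~Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem[DH04]{DH04} E.~S.~Devinatz and M.~J.~Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem[DHS88]{DHS88} E.~S.~Devinatz, M.~J.~Hopkins, and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. 128 (1988).

\bibitem[Hab75]{Hab75} W.~J.~Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. 102 (1975).

\bibitem[HR18]{HR18} J.~Hall and D.~Rydh, \emph{Addendum: \'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra 498 (2018); arXiv:1712.07976.

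\bibitem[Hop14]{Hop14} M.~J.~Hopkins, \emph{From spectra to stacks}, in Topological Modular Forms, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem[HS98]{HS98} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).

\bibitem[IO25]{IO25} D.~Ito and N.~Olander, \emph{A derived category analogue of the Nakai--Moishezon criterion}, arXiv:2507.17681.

\bibitem[Jam78]{Jam78} G.~D.~James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jan03]{Jan03} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[MM15]{MM15} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015); arXiv:1311.0514.

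\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[MNN19]{MNN19} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).

\bibitem[Rav84]{Rav84} D.~C.~Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. 106 (1984).

\bibitem[Rav92]{Rav92} D.~C.~Ravenel, \emph{Nilpotence and Periodicity in Stable Homotopy Theory}, Ann. of Math. Stud. 128, Princeton Univ. Press, 1992.

\end{thebibliography}
\end{document}
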